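# An exact level-spacing law for the collective oscillations of a trapped one-dimensional Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact relation between any two consecutive Bogoliubov frequencies of a trapped 1D condensate is derived, with no expansion in the interaction or in the lattice depth. In a harmonic trap it places every level spacing between $1/\sqrt2$ and $1$ trap frequencies for any repulsion, and above the trap frequency for any attraction. The hydrodynamic and ideal-gas spectra are therefore optimal lower and upper bounds for all modes of the repulsive gas. Consequences are drawn for condensates in optical lattices and for their center-of-mass motion.

## Introduction

Collective oscillations are among the most precise probes of a Bose–Einstein condensate (BEC). In an optical lattice (OL) they reveal superfluid flow [1] and the renormalization of the atomic mass [2,3]. For a 1D trap, the whole ladder of frequencies is known analytically in limiting regimes. Trallero-Giner *et al.* [4] obtained it to second order in the interaction and the lattice depth, and their formula was later applied to damping [5]. For strong repulsion, hydrodynamics gives $\sqrt{k(k+1)/2}$ trap frequencies for the $k$-th mode [6]. That limit was proved for a model in which the condensate is replaced by its Thomas–Fermi profile [7], and its justification for the true ground state was posed as a problem in Ref. [8]. For strong attraction, matched asymptotics predicts a slightly stretched ladder [9].

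Between these regimes one relies on sum rules for the lowest modes [10] or on numerics [11]. This letter establishes an exact law for the spacings and derives from it sharp bounds on every mode at every coupling. We know of no earlier bounds of this kind.

In units of the harmonic trap, the Gross–Pitaevskii equation (GPE) is

$$
i\partial_t\Psi=\left[-\tfrac12\partial_x^2+V+\Lambda|\Psi|^2\right]\Psi,\qquad \int|\Psi|^2dx=1. \tag{1}
$$

The configuration of Ref. [4] is $V=\frac12x^2-V_0\cos^2\alpha x$. More generally, we allow any real-analytic $V$ that tends to $+\infty$ as $|x|\to\infty$ and is polynomially bounded together with each derivative.

Let $\psi>0$ be a ground state with chemical potential $\mu$, and put $\rho=\psi^2$ and $n=\Lambda\rho$. The sum $f$ and difference $g$ of the quasiparticle amplitudes obey the Bogoliubov–de Gennes equations

$$
L_+f=\omega g,\qquad L_-g=\omega f, \tag{2}
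$$

where $L_-=-\frac12\partial_x^2+V+n-\mu$ and $L_+=L_-+2n$. We list the positive frequencies as $\omega_1\le\omega_2\le\dots$ and write $\Delta_k=\omega_{k+1}-\omega_k$. Two cases are treated:

- **(R)** repulsion, $\Lambda>0$, in any such $V$, including lattices of any depth and period;
- **(H)** the harmonic trap $V=x^2/2$, with any real $\Lambda$.

In both cases we prove that all frequencies are nondegenerate and satisfy

$$
\boxed{\big(\omega_{k+1}^2+\omega_k^2-A_k\big)\big(\omega_{k+1}^2+\omega_k^2-t_kB_k\big)=4\,\omega_k^2\,\omega_{k+1}^2 .} \tag{3}
$$

In case (R), $A_k$ and $B_k$ are averages of $V''$ with positive weights built from the two modes, and $0<t_k<1$. In case (H), $A_k=B_k=1$ and $1-t_k$ has the sign of $\Lambda$. For the harmonic trap this gives, for all $k\geq1$,

$$
\frac1{\sqrt2}<\Delta_k<1\quad(\Lambda>0),\qquad\qquad \Delta_k>1\quad(\Lambda<0), \tag{4}
$$

and, for all $k\ge2$,

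$$
\sqrt{\frac{k(k+1)}2}<\omega_k<k\quad(\Lambda>0),\qquad\qquad \omega_k>k\quad(\Lambda<0). \tag{5}
$$

None of these bounds can be improved uniformly in $\Lambda$ (and, for the constant $1/\sqrt2$, in $k$).

## Normal modes

We first reduce Eqs. (2) to a scalar problem. We then show that certain Wronskians $W(u,\tilde u)=u\tilde u'-u'\tilde u$ of consecutive modes never vanish. Finally we express the frequencies through these Wronskians.

*Scalar form.* Define

$$
w=-\psi'/\psi,\qquad a=\partial_x+w,\qquad a^\dagger=-\partial_x+w .
$$

The stationary GPE reads $w^2-w'=2(V+n-\mu)$, so $L_-=\frac12a^\dagger a$. Differentiating it and using $n'=-2wn$ gives

$$
V'=ww'-\tfrac12w''+2nw. \tag{6}
$$

Following the reduction used for untrapped solitons in Ref. [12], we introduce

$$
T=\tfrac12\,aL_+a^\dagger=K^2+a\,n\,a^\dagger,\qquad K=\tfrac12aa^\dagger=L_-+w'.
$$

This operator is self-adjoint with compact resolvent, and its eigenfunctions are analytic Schwartz functions [13]. For $\omega>0$, the solutions of Eqs. (2) correspond one-to-one to those of $Ty=\omega^2y$ through

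$$
y=ag,\qquad f=\frac{a^\dagger y}{2\omega}=-\frac{(\psi y)'}{2\omega\psi},\qquad g=\frac{L_+f}{\omega}. \tag{7}
$$

The ratio $y/\psi$ is the velocity field of the mode. In case (R), $T\ge K^2>0$.

A second form of $T$ will be needed. Direct expansion gives

$$
a\,n\,a^\dagger=a^\dagger n\,a+2(nw)',\qquad K^2-L_-^2=a^\dagger w'a+\big(ww'-\tfrac12w''\big)'.
$$

Adding these and using Eq. (6),

$$
T=V''+L_-^2+a^\dagger Da=V''+\tfrac12a^\dagger(K+2D)\,a,\qquad D=n+w'. \tag{8}
$$

Equation (6) also says that $(\rho D)'=-2\rho V'$. In case (H), therefore,

$$
\rho D=2\int_x^\infty x'\rho\,dx'=-2\int_{-\infty}^xx'\rho\,dx'>0 \tag{9}
$$

for either sign of $\Lambda$. Thus $T\ge1$, and the eigenvalue $1$ is simple with eigenfunction $\psi$. This is the Kohn mode, $\omega_1=1$ [14].

*Wronskians of consecutive modes.* Let $y_k$ be real orthonormal eigenfunctions of $T$, with $f_k,g_k$ given by Eq. (7). We claim that the frequencies are simple, that $y_k$ has exactly $k-1$ zeros, and that the signs of the modes can be chosen so that, for all $x$,

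$$
\begin{aligned}
\text{(R):}&\quad W(y_k,y_{k+1})>0,\quad W(f_k,f_{k+1})>0,\quad W(g_k,g_{k+1})>0;\\
\text{(H):}&\quad W(y_k,y_{k+1})>0,\quad W(ay_k,ay_{k+1})\ge0 .
\end{aligned} \tag{10}
$$

For a single Schrödinger operator the analogous fact is classical [15]. Our proof adapts the zero-counting method of Sturm, Kellogg, and Gantmacher and Krein [16].

To treat both cases together, write $\mathcal T=\frac12b^\dagger\mathcal P\,b$ with $\mathcal P=\frac12bb^\dagger+2q$ and $b=\pm h^{-1}\partial_xh$, where:

| | $\mathcal T$ | $b$ | $h$ | $q>0$ |
|---|---|---|---|---|
| (R) | $T$ | $a^\dagger$ | $\psi$ | $n$ |
| (H) | $T-1$ | $a$ | $1/\psi$ | $D$ |

Let $\chi$ solve $(h^2\chi')'=4qh^2\chi$ with $\chi(0)=1$ and $\chi'(0)=0$. Then $\chi\ge1$, and $\varphi=h\chi>0$ satisfies $\mathcal P\varphi=0$.

Moreover $\varphi\to\infty$ at both ends. In case (H) this follows from $\varphi\ge1/\psi$. In case (R) we have $\rho|\chi'|\ge c>0$ for $|x|\ge1$. Since $w$ is polynomially bounded [13], $\rho$ varies by a bounded factor over a distance $|x|^{-M}$ for some $M$. Hence $\varphi\ge c'|x|^{-M}/\psi$ for large $|x|$.

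It follows that $\mathcal T$ factors into four derivatives. For an analytic Schwartz function $y$, put $U_0=y$ and

$$
U_1=\frac{(hU_0)'}{h},\qquad U_2=\varphi^2\Big(\frac{U_1}{\varphi}\Big)',\qquad U_3=\frac{U_2'}{\varphi}=-2\mathcal PU_1,\qquad U_4=h\Big(\frac{U_3}{h}\Big)'=4\mathcal Ty .
$$

Step $i$ differentiates a positive multiple $\hat U_{i-1}$ of $U_{i-1}$. This multiple tends to zero at both ends in steps 1 and 2 of case (R), and in steps 2 and 4 of case (H). Set $e_i=+1$ for these steps and $e_i=-1$ for the others. Let $\sigma_i=e_1+\dots+e_i$, so that $\sigma_0=\sigma_4=0$.

For a nonzero analytic $U$, let $Z(U)$ count its real zeros with multiplicity. For $j\ge1$, let $Z_j(U)$ count a zero of multiplicity $m$ as the largest integer $\le\min(m,j)$ having the parity of $m$. Thus $Z_1$ counts sign changes, and $Z_j$ increases to $Z$. If $\mathcal Ty\ne0$, then

$$
Z_j(U_i)\ge Z_{j+1}(U_{i-1})+e_i,\qquad\text{and hence}\qquad Z_j(\mathcal Ty)\ge Z_{j+4}(y). \tag{11}
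$$

This is Rolle's theorem. Each zero of $\hat U_{i-1}$ contributes one unit less to $Z_j(U_i)$ than to $Z_{j+1}(U_{i-1})$. The derivative changes sign between any two adjacent zeros. When $e_i=+1$ it also changes sign in each unbounded nodal interval. The same inequalities hold for $Z$.

Let $0\le\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $\mathcal T$, and let $E_k=\mathrm{span}(y_1,\dots,y_k)$. The claim now follows in four steps.

(i) *If $\lambda_k<\lambda_{k+1}$, every nonzero $y\in E_k$ has $Z(y)\le k-1$.*

If $\mathcal Ty=0$, then $y\propto\psi$ has no zeros, so suppose $\mathcal Ty\neq0$. The translates of $e^{-x^2}$ span a dense subspace of $L^2$. We can therefore choose $k$ of them whose span projects bijectively onto $E_k$. A nonzero element of this span is a Gaussian times a combination of $k$ real exponentials, so it has at most $k-1$ zeros.

Let $\gamma_N=\mathcal T^Ny+r_N$ be the element that projects onto $\mathcal T^Ny$. Then $r_N\perp E_k$ and $\|r_N\|\le C\lambda_k^N$. The analytic Schwartz functions $y^{(N)}=y+\mathcal T^{-N}r_N$, with the inverse taken on $E_k^\perp$, converge to $y$ in $L^2$. They satisfy $\mathcal T^Ny^{(N)}=\gamma_N$, so $Z_1(y^{(N)})\le k-1$ by Eq. (11).

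Any finite pattern of alternating signs of $y$ is inherited by $y^{(N)}$ for large $N$. Hence $Z_1\le k-1$ throughout $E_k$. Since $E_k$ is invariant, $Z_{4N+1}(y)\le Z_1(\mathcal T^Ny)\le k-1$ for all $N$, which proves (i).

(ii) *If $y$ is an eigenfunction with $\lambda>0$, all zeros of every $U_i$ are simple, and $\hat U_{i-1}\hat U_{i-1}''<0$ at the zeros of $U_i$.*

By (i), $Z(y)$ is finite. Since $U_4=4\lambda y$, iterating Eq. (11) gives $Z(y)=Z_1(y)$. Also, the four inequalities $Z(U_i)\ge Z(U_{i-1})+e_i$ must all be equalities. Inductively, $U_i$ has only the zeros supplied by Rolle's theorem. They are simple and lie at positive maxima of $|\hat U_{i-1}|$, which proves (ii).

Now let $\tilde y$ be a second function, with chain $\tilde U_i$, and set $W_i=W(U_i,\tilde U_i)$. Wherever $u'=0$, one has $W(u,\tilde u)=u\tilde u'$ and $W(u',\tilde u')=-u''\tilde u'$. Multiplying both entries of a Wronskian by one positive function preserves its sign. Thus (ii) implies

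$$
\operatorname{sign}W_{i-1}=\operatorname{sign}W_i\quad\text{at every zero of }U_i. \tag{12}
$$

(iii) *All eigenvalues are simple.*

The eigenvalue $\lambda=0$ was settled after Eq. (9). Suppose that $y$ and $\tilde y$ are independent eigenfunctions with the same $\lambda>0$. By (ii), no combination of them gives a multiple zero of $U_i$, so no $W_i$ vanishes anywhere. For each $i$ some combination has $U_i(0)=0$. By Eq. (12), all $W_i$ then have the same sign.

On the other hand, $\mathcal PU_1=-U_3/2$ and $\frac12bb^\dagger U_3=-2\lambda U_1$. These two Schrödinger equations give

$$
W_1'=U_1\tilde U_3-\tilde U_1U_3,\qquad W_3'=-4\lambda W_1'.
$$

Both Wronskians vanish at infinity, so $W_3=-4\lambda W_1$. This is a contradiction.

(iv) *Proof of Eq. (10).*

A nonzero $y\in\mathrm{span}(y_k,y_{k+1})$ has at least $k-1$ sign changes. Indeed, if it had $m\le k-2$, some nonzero element of $E_{m+1}$ would vanish at these $m$ points. By (i) and (iii), they would be its only zeros and would be simple. Its product with $y$ would then have one sign, contrary to $y\perp E_{k-1}$. In particular, $Z(y_k)=k-1$.

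Suppose that $\lambda_k>0$. Since $Z(U_4)\le k$ by (i), Eq. (11) gives

$$
k-1+\sigma_i\le Z_1(U_i)\le Z(U_i)\le k+\sigma_i .
$$

A multiple zero would make $Z-Z_1\ge2$. So none occurs, and the Wronskians $W_i$ of the pair $y_k,y_{k+1}$ never vanish. For the eigenfunction $y_{k+1}$, each $U_i$ has $k+\sigma_i\ge1$ zeros. By Eq. (12), all $W_i$ have a common sign.

In case (R), $f=-U_1/2\omega$ and $g=U_3/4\omega^2$. In case (H), $U_1=ay$. This proves Eq. (10) except for $k=1$ in case (H). There $ay_1=0$, and $W(\psi,y_2)=\psi\,ay_2$ has $Z(y_2)-1=0$ zeros by the equalities in (ii). The claim is proved.

*The spacing law.* Let $(\omega,f,g,y)$ denote mode $k$, and let tildes denote mode $k+1$. For a smooth polynomially bounded function $\theta$, define

$$
G[\theta]=\tfrac12\int\theta\,W(g,\tilde g),\qquad F[\theta]=\tfrac12\int\theta\,W(f,\tilde f),\qquad I=\frac1{2\omega\tilde\omega}\int n\,W(y,\tilde y),
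$$

and write $G=G[1]$, $F=F[1]$. Equations (2) give

$$
W(g,\tilde g)'=2(\omega\tilde gf-\tilde\omega\tilde fg),\qquad W(f,\tilde f)'=2(\omega\tilde fg-\tilde\omega\tilde gf).
$$

Integrating against $V'$,

$$
G[V'']=\tilde\omega\!\int\! V'\tilde fg-\omega\!\int\! V'\tilde gf,\qquad F[V'']=\tilde\omega\!\int\! V'\tilde gf-\omega\!\int\! V'\tilde fg . \tag{13}
$$

The matrix elements of the force can be computed in a second way. Differentiating $L_-g=\omega f$ and using $n'=-2wn$ yields

$$
V'g=\omega f'+2ny-L_+g'. \tag{14}
$$

For constant $V$, this identity expresses that the linearized flow commutes with the recursion operator of the integrable cubic equation [17]. The trap adds only the term on the left.

We multiply Eq. (14) by $\tilde f$ and integrate. We have $\int\tilde ff'=-F$ and $\int\tilde fL_+g'=\tilde\omega\int\tilde gg'=-\tilde\omega G$. By Eq. (7),

$$
2\int ny\tilde f=-\frac{\Lambda}{\tilde\omega}\int\psi y\,(\psi\tilde y)'=-\omega I .
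$$

Exchanging the two modes reverses the signs of $F$, $G$ and $I$. Therefore

$$
\int V'\tilde fg=\tilde\omega G-\omega(F+I),\qquad \int V'\tilde gf=\tilde\omega(F+I)-\omega G .
$$

Substituting in Eq. (13) and writing $S=\omega^2+\tilde\omega^2$, we obtain

$$
SG-G[V'']=2\omega\tilde\omega\,(F+I),\qquad S(F+I)-F[V'']=2\omega\tilde\omega\,G. \tag{15}
$$

In case (R), $F$, $G$ and $I$ are positive by Eq. (10). The product of the two relations (15) is Eq. (3), with

$$
A_k=\frac{G[V'']}{G},\qquad B_k=\frac{F[V'']}{F},\qquad t_k=\frac{F}{F+I}\in(0,1).
$$

Equations (15) also show that both factors in Eq. (3) are positive.

In case (H), an integration by parts gives

$$
\int W(a^\dagger y,a^\dagger\tilde y)=\int W(ay,a\tilde y)+4\int w'\,W(y,\tilde y).
$$

By Eqs. (7), (9) and (10), it follows that

$$
8\omega\tilde\omega\,(F+I)=\int\big[W(ay,a\tilde y)+4D\,W(y,\tilde y)\big]>0 .
$$

Since $S>1$, the first of Eqs. (15) gives $G>0$. Equation (3) follows again, now with $A_k=B_k=1$ and

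$$
1-t_k=\frac{4\Lambda\int\rho\,W(y,\tilde y)}{\int\big[W(ay,a\tilde y)+4D\,W(y,\tilde y)\big]} . \tag{16}
$$

This has the sign of $\Lambda$, which completes the proof of Eq. (3).

*Bounds.* Consider case (R). If $V''\le\kappa_+$, then $A_k\le\kappa_+$ and $t_kB_k<\kappa_+$. Equation (3) then gives $2\omega\tilde\omega>S-\kappa_+$, that is, $\Delta_k^2<\kappa_+$.

If $V''\ge\kappa_->0$, Eq. (3) gives $4\omega^2\tilde\omega^2<(S-\kappa_-)S$, or

$$
(\omega_{k+1}^2-\omega_k^2)^2>\kappa_-\,(\omega_{k+1}^2+\omega_k^2). \tag{17}
$$

Since $S\ge(\omega+\tilde\omega)^2/2$, this implies $\Delta_k^2>\kappa_-/2$.

Now write $\omega_k^2=\kappa_-\nu_k(\nu_k+1)/2$ with $\nu_k>0$. Equality in (17) would occur at $\omega_{k+1}^2=\kappa_-\nu_k(\nu_k-1)/2$ and at $\omega_{k+1}^2=\kappa_-(\nu_k+1)(\nu_k+2)/2$. The first value lies below $\omega_k^2$, so (17) means that $\nu_{k+1}>\nu_k+1$.

To start the recursion, note that $T\psi=V''\psi$ by Eq. (8). Hence $\omega_1^2=\int V''\psi y_1\big/\int\psi y_1$, which lies in $[\kappa_-,\kappa_+]$ because $y_1$ has no zeros. For every $\Lambda>0$ we conclude that

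$$
\sqrt{\kappa_-/2}<\Delta_k<\sqrt{\kappa_+}\quad(k\ge1),\qquad \kappa_-\frac{k(k+1)}2<\omega_k^2<\kappa_+k^2\quad(k\ge2). \tag{18}
$$

Each side needs only its own bound on $V''$.

Taking $\kappa_\pm=1$ gives the repulsive part of Eqs. (4) and (5). For $\Lambda<0$ we have $t_k>1$, so Eq. (3) gives $S-1>2\omega\tilde\omega$. This is $\Delta_k>1$, and the attractive part follows.

*Weak coupling.* At $\Lambda=0$ we have $t_k=1$ and $\omega_k=k$. By ordinary perturbation theory, the bounds $1$ in Eq. (4) and $k$ in Eq. (5) are approached as $\Lambda\to0$.

As a check, insert oscillator functions in Eq. (16). To first order, $1-t_1=\Lambda/\sqrt{2\pi}$ and $1-t_2=\Lambda/(2\sqrt{2\pi})$. Equation (3) then gives $\Delta_1=1-\Lambda/(4\sqrt{2\pi})$ and $\Delta_2=1-\Lambda/(8\sqrt{2\pi})$, in agreement with Ref. [4].

*Strong repulsion.* The lower bounds are approached as $\Lambda\to\infty$, where $\mu\to\infty$. Put $R=\sqrt{2\mu}$, $\zeta=x/R$ and $\eta(\zeta)=\sqrt{n/\mu}$, so that

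$$
(2\mu)^{-2}\eta''+(1-\zeta^2-\eta^2)\eta=0 .
$$

It is known that $\eta^2\to\max(1-\zeta^2,0)$ pointwise [18]. For $\mu\ge1$, the maximum principle gives $\eta\le\min(1,e^{2-|\zeta|})$, so dominated convergence applies below.

Take $y=\psi\,\xi(\zeta)$, with $\xi$ a polynomial of degree less than $k$. Then $L_-y=-\psi\xi''/2R^2-\psi'\xi'/R$. The GPE gives

$$
\int\psi'^2\xi'^2dx=R^2\int(1-\zeta^2-\eta^2)\,\xi'^2\rho\,dx+O(R^{-2})=o(R^2),
$$

so $\|L_-y\|\to0$. By Eq. (9),

$$
\int D\,(ay)^2dx=2\int\rho\,\zeta\Big(\int_0^\zeta\xi'^2\Big)dx .
$$

Equation (8) therefore yields

$$
\frac{\langle y,Ty\rangle}{\langle y,y\rangle}\longrightarrow1+\frac{\int_{-1}^1(1-\zeta^2)^2\xi'^2\,d\zeta}{2\int_{-1}^1(1-\zeta^2)\,\xi^2\,d\zeta}.
$$

The limiting quotient is diagonalized by the derivatives $P_1',\dots,P_k'$ of the Legendre polynomials, with values $j(j+1)/2$. The min–max principle gives $\limsup\omega_k^2\le k(k+1)/2$. With Eq. (5), this shows that $\omega_k^2\to k(k+1)/2$. The limiting spacings tend to $1/\sqrt2$ as $k\to\infty$, so that constant is also optimal.

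*High modes.* For $\Lambda>0$ and $\omega>0$, consider

$$
\mathcal M_\omega=\begin{pmatrix}L_+&-\omega\\-\omega&L_-\end{pmatrix}. \tag{19}
$$

Since $L_+>0$, minimizing its quadratic form over the first component leaves $L_--\omega^2L_+^{-1}$. The eigenvalues of $L_-g=\lambda L_+^{-1}g$ are $0$ and the $\omega_k^2$. Hence $\mathcal M_\omega$ has exactly $1+\#\{k:\omega_k<\omega\}$ negative eigenvalues.

Replacing both diagonal entries by $L_-$, or both by $L_+$, shows that $\omega_k$ lies between the $k$-th excited levels of $L_-$ and $L_+$. A Schwartz perturbation shifts the $k$-th level of the harmonic oscillator by $o(1)$ as $k\to\infty$ [19]. In the harmonic trap, both levels are therefore $k+\frac12-\mu+o(1)$.

Together with Eq. (4), this shows that the shift $k-\omega_k$ increases strictly with $k$, from $0$ to $\mu-\frac12$. Equivalently,

$$
\sum_{k\ge1}(1-\Delta_k)=\mu-\tfrac12,
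$$

and every term of the sum lies between $0$ and $1-1/\sqrt2$.

## Superfluidity

We now switch on the OL, $V=\frac12x^2-V_0\cos^2\alpha x$, with $\Lambda>0$. The law (3) and the nondegeneracy of the modes hold for all $V_0$ and $\alpha$.

Put $\epsilon=2\alpha^2|V_0|$, so that $|V''-1|\le\epsilon$. The upper bounds (18) always hold with $\kappa_+=1+\epsilon$. The lower bounds hold with $\kappa_-=1-\epsilon$ when $\epsilon<1$. Both are uniform in the coupling.

*Center-of-mass motion.* Let the ground state be displaced rigidly by a small distance $X_0$ and released at rest. Write $\Psi=e^{-i\mu t}(\psi+f+ig)$ and $f=a^\dagger y/2$. The linearized GPE becomes $\ddot y=-Ty$, with $y(0)=X_0\psi$ and $\dot y(0)=0$. The center of mass is $2\int x\psi f=\int\psi y$, so in linear response

$$
\overline X(t)=X_0\sum_{k\ge1}c_k\cos\omega_kt,\qquad c_k=\langle\psi,y_k\rangle^2,\qquad\sum_kc_k=1 .
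$$

From $T\psi=V''\psi$ we get $\sum_kc_k(\omega_k^2-1)^2=\int\rho\,(V''-1)^2\le\epsilon^2$. For $\epsilon<2/3$ and $k\ge2$, Eq. (18) gives $\omega_k^2-1>2-3\epsilon$. Thus $1-c_1\le\epsilon^2/(2-3\epsilon)^2$, and

$$
\big|\overline X(t)-X_0\cos\omega_1t\big|\le\frac{2\epsilon^2}{(2-3\epsilon)^2}\,|X_0| \tag{20}
$$

for all times and all $\Lambda>0$. The linear dipole oscillation in a weak lattice therefore stays close to a single undamped harmonic, however strong the repulsion.

The leading expression for $\overline X(t)$ in Ref. [4] is a superposition of terms $\cos\Delta_kt$. Without the lattice it reproduces the exact Kohn motion $X_0\cos t$ only if $\Delta_k$ is replaced by $1$. By Eq. (4), $\Delta_k\ne1$ for all $k\ge1$ whenever $\Lambda\neq0$. That expression is thus limited to times short compared with $1/|1-\Delta_k|$ for the modes involved.

*Lattices of arbitrary depth.* Experiments typically have $\alpha\gg1$ and $V_0=s\alpha^2/2$, where $s$ is the depth in recoil energies. Then $\epsilon$ is large. The bounds (4) nevertheless reappear as $\alpha\to\infty$ at fixed $s$ and $\Lambda$, once frequencies are measured in units of $\omega_1$.

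Let $p(\tau)>0$ be the periodic ground state of $-\partial_\tau^2-s\cos^2\tau$, with eigenvalue $e$ and period average $\langle p^2\rangle=1$. Define

$$
m^*=\langle p^{-2}\rangle,\qquad\Lambda^*=\Lambda\,\langle p^4\rangle\,(m^*)^{3/4}.
$$

The quantity $1/m^*$ is Leggett's expression for the superfluid fraction [20]. If $\Omega_k(\Lambda)$ denotes the frequencies without the lattice, then

$$
\lim_{\alpha\to\infty}\omega_k=\Omega_k(\Lambda^*)/\sqrt{m^*}. \tag{21}
$$

This is the familiar effective-mass rule [3,21]. We derive it in the form needed here.

Set $z=(m^*)^{-1}\int_0^xp^{-2}(\alpha x')\,dx'$, so that $x-z=O(1/\alpha)$ uniformly, and write $\Psi=p(\alpha x)\,\phi(z)$. After subtracting $\alpha^2e/2$, the energy and the norm are exactly

$$
\int\Big[\frac{|\phi'|^2}{2m^*}+\frac{r\,x^2}{2}|\phi|^2+\frac{\Lambda}{2}\,rp^2|\phi|^4\Big]dz,\qquad\int r\,|\phi|^2dz,\qquad r=m^*p^4 .
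$$

The weights $r$ and $rp^2$ are bounded above and below by positive constants. They have period $\pi/\alpha$ in $z$ and converge weakly to their means, $1$ and $\langle p^4\rangle$.

Sequences of bounded energy and norm have $\phi'$ and $z\phi$ bounded in $L^2$, so they are precompact in $L^2\cap L^4$. Along a convergent sequence, the norm and the quartic term converge to their averaged forms. The kinetic term is lower semicontinuous, and so is the trap term, as one sees by restricting it to bounded intervals. For a fixed $\phi$ of finite energy, all terms converge. Hence the ground states converge in $L^2\cap L^4$ to the unique positive minimizer of the averaged energy, and $\mu-\alpha^2e/2$ converges to its chemical potential.

After the same substitution, the quadratic form of $\mathcal M_\omega$ has the same three properties: compactness, lower semicontinuity and convergence on fixed functions. By the min–max principle, each of its eigenvalues converges to that of the averaged problem.

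If $\omega>0$ is not a frequency of the averaged problem, no limiting eigenvalue is zero. The numbers of negative eigenvalues then agree for large $\alpha$. The counting rule following Eq. (19) shows that each $\omega_k$ converges to the corresponding averaged frequency. Rescaling $z$ by $(m^*)^{1/4}$ gives Eq. (21).

In particular, $\omega_1\to1/\sqrt{m^*}$. Since the inequalities (4) are strict, for any depth $s$, any $\Lambda>0$ and any $k_{\max}$ there is an $\alpha_0$ such that

$$
\frac{\omega_1}{\sqrt2}<\omega_{k+1}-\omega_k<\omega_1\qquad(1\le k\le k_{\max},\ \alpha>\alpha_0). \tag{22}
$$

This statement involves only measurable frequencies. Unlike Eqs. (3)–(5) and (18), it is asymptotic, and we have not estimated $\alpha_0$.

In summary, consecutive collective frequencies of a 1D condensate obey the exact law (3). In a harmonic trap, this law confines the entire spectrum between the hydrodynamic and ideal-gas values for every repulsion, and places it above the ideal-gas values for every attraction. With a lattice, it gives the coupling-independent estimates (18) and (20) and the short-period bounds (22).

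## References

[1] Burger S. *et al.*, *Phys. Rev. Lett.* **86** (2001) 4447.

[2] Fort C. *et al.*, *Phys. Rev. Lett.* **90** (2003) 140405.

[3] Krämer M., Pitaevskii L. and Stringari S., *Phys. Rev. Lett.* **88** (2002) 180404.

[4] Trallero-Giner C., López-Richard V., Núñez-Fernández Y., Oliva M., Marques G. E. and Chung M.-C., arXiv:1107.4899 (2011).

[5] Trallero-Giner C., Santiago-Pérez D. G., Chung M.-C., Marques G. E. and Cipolatti R., arXiv:1503.08884 (2015).

[6] Stringari S., *Phys. Rev. Lett.* **77** (1996) 2360; Ho T.-L. and Ma M., *J. Low Temp. Phys.* **115** (1999) 61.

[7] Gallo C. and Pelinovsky D., *J. Math. Anal. Appl.* **355** (2009) 495.

[8] Kevrekidis P. G. and Pelinovsky D. E., *Phys. Rev. A* **81** (2010) 023627.

[9] Sroyngoen W. and Anglin J. R., arXiv:2502.09016 (2025).

[10] Menotti C. and Stringari S., *Phys. Rev. A* **66** (2002) 043610.

[11] See, e.g., Butera S., Clément D. and Carusotto I., arXiv:2008.13039 (2020).

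[12] Chang S.-M., Gustafson S., Nakanishi K. and Tsai T.-P., *SIAM J. Math. Anal.* **39** (2007) 1070.

[13] *Domains and decay.* We use a standard consequence of weighted energy estimates (Agmon S., *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton, 1982). Let $C(x)$ be a smooth matrix, bounded together with its derivatives. Then an $L^2$ solution of $(-\frac12\partial_x^2+V+C)\mathbf u=\mathbf j$ with Schwartz source $\mathbf j$ is Schwartz. The same estimates show that $\psi$ is Schwartz.

The function $w$ solves $w'=w^2-2(V+n-\mu)$ on the whole line. If $w(x_0)^2$ exceeded both $4$ and $4\sup_{|x-x_0|\le1}|V+n-\mu|$, the inequality $w'\ge w^2/2$ would force a pole within unit distance of $x_0$. So $w$ is polynomially bounded, and by the equation so are its derivatives. Thus $a$ and $a^\dagger$ preserve the Schwartz class, and the integrations by parts in the text have no boundary terms.

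Since $1/\psi\notin L^2$, the operator $a^\dagger$ has no kernel. Hence $K$ is unitarily equivalent to $L_-$ restricted to $\psi^\perp$, and it is strictly positive with compact resolvent. The term $ana^\dagger=2nK+n'a^\dagger$ is $K$-bounded. By the Kato–Rellich theorem, $T$ is self-adjoint on the domain of $K^2$, bounded below, and has compact resolvent.

Finally, suppose $(T-c)y=j$ with $j$ Schwartz. Then $u_1=a^\dagger y$ and $u_2=L_+u_1$ lie in $L^2$ and satisfy $L_+u_1=u_2$ and $L_-u_2=cu_1+a^\dagger j$. So they are Schwartz. The same holds for $y=\psi^{-1}\int_x^{\pm\infty}\psi u_1$, because $\psi$ decreases monotonically in both tails. If $j$ is analytic, so is $y$, as the solution of a regular ordinary differential equation with analytic coefficients.

[14] Kohn W., *Phys. Rev.* **123** (1961) 1242; Dobson J. F., *Phys. Rev. Lett.* **73** (1994) 2244.

[15] Krein M. G., *Dokl. Akad. Nauk SSSR* **113** (1957) 970; Adler V. E., *Theor. Math. Phys.* **101** (1994) 1381.

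[16] Gantmacher F. R. and Krein M. G., *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems* (AMS Chelsea, Providence) 2002.

[17] Ablowitz M. J., Kaup D. J., Newell A. C. and Segur H., *Stud. Appl. Math.* **53** (1974) 249.

[18] Gallo C. and Pelinovsky D., *Asymptot. Anal.* **73** (2011) 53, Theorem 1; arXiv:0911.3913.

[19] Chelkak D., Kargaev P. and Korotyaev E., *Commun. Math. Phys.* **249** (2004) 133. For real $q$ with $q',xq\in L^2$, the eigenvalues of $-\partial_x^2+x^2+q$ are $2k+1+o(1)$.

[20] Leggett A. J., *Phys. Rev. Lett.* **25** (1970) 1543.

[21] Sparber C., *SIAM J. Appl. Math.* **66** (2006) 820.
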